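\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\lref#1{Lemma~$\ref{#1}$}
\def\tref#1{Theorem~$\ref{#1}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\KL}{\mathrm{KL}}

\title{A uniform bound for Perfect Sequence Covering Arrays\\ of every strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A PSCA$(v,t,\lambda)$ is a collection of orderings of $v$ symbols, with
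repetition allowed, in which each sequence of $t$ different symbols is a
subsequence of precisely $\lambda$ of the orderings. Write $g(v,t)$ for the
least positive $\lambda$ for which there is such a collection. We prove that a
PSCA$(v,t,\lambda)$ exists whenever $v\ge t\ge2$ and
$\lambda\ge C\,33^{t}\binom{v}{t-1}(\log v)^{3}$, where $C$ is an absolute
constant. In particular, $g(v,t)$ is at most exponential in $v$ whatever the
value of $t$, and when $t=v^{1-o(1)}$ the smallest arrays have $(t!)^{1+o(1)}$
members. The proof inserts the symbols one at a time. The positions of each new
symbol are found by repeatedly halving lists of candidates, in a way that keeps
the covering equations exact and keeps the array sufficiently random.
\end{abstract}

\section{Introduction}\label{s:intro}

Write $[v]=\{0,\dots,v-1\}$. We regard the permutations of $[v]$ as words and
denote the set of them by $\sym_v$, while $\sym_{v,t}$ denotes the set of words
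made of $t$ different elements of $[v]$. A permutation \emph{covers}
$s\in\sym_{v,t}$ if it has $s$ as a subsequence. Families that cover each
sequence at most once are deletion correcting codes \cite{Lev91}. Families that
cover each sequence at least once are sequence covering arrays, and Spencer
\cite{Spen71} showed that $O(t!\,t\log v)$ permutations suffice for these.

Our subject is the exact version of the problem. A multiset of elements of
$\sym_v$ that covers each member of $\sym_{v,t}$ precisely $\lambda$ times is a
\emph{perfect sequence covering array}, or PSCA$(v,t,\lambda)$, of
\emph{strength} $t$ and \emph{multiplicity} $\lambda$. It has $t!\lambda$
members. Following Yuster \cite{Yus20}, we write $g(v,t)$ for the least possible
positive multiplicity. Taking all permutations shows that $g(v,t)\le v!/t!$.
Using groups of projectivities, Gentle \cite{Gen23} proved that
\begin{equation*}
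g(v,t)<\frac{(2v)^{(t-1)^2}}{t!\,(2v-1)}\qquad\text{for } v\ge t\ge4 .
\end{equation*}
We prove the following bound, which also places no restriction on how $t$ grows
with $v$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for all $v\ge t\ge2$, a
$\textup{PSCA}(v,t,\lambda)$ exists for every integer
\begin{equation*}
\lambda\ge C\,33^{t}\binom{v}{t-1}(\log v)^{3}.
\end{equation*}
\end{theorem}

The closest earlier results give arrays with $v^{O(t)}$ permutations. Kuperberg,
Lovett and Peled \cite{Kup17} proved that there are $t$-wise uniform sets of at
most $(cv)^{ct}$ permutations, for an unspecified constant $c$, and these sets
are PSCAs. Iurlano \cite{Iur23} observed that PSCAs are the same objects as the
$t$-rankwise independent families of Itoh, Takei and Tarui \cite{ITT00}, and
Harvey and Sahami \cite{HaSa24} constructed such families explicitly with
$v^{O(t)}$ members for all $t\le v$. Once $t$ is a power of $v$, the constant in
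the exponent decides whether these bounds say anything. For instance, at
$t=\lfloor v/2\rfloor$ they give only $g(v,t)\le v^{O(v)}$, as does the trivial
bound. \tref{t:main} reduces the constant to $1$ throughout the range, with the
following consequences.

\begin{corollary}\label{c:main}
Let $v\ge t\ge2$.
\begin{enumerate}
\item[\textup{(i)}] There is an absolute constant $C'$ such that
$g(v,t)\le(C'v/t)^t$ and $g(v,t)\le C'\,35^v$.
\item[\textup{(ii)}] If $v\to\infty$ and $t=v^{1-o(1)}$, then the least number
of permutations in a PSCA of strength $t$ on $v$ symbols is $(t!)^{1+o(1)}$.
\end{enumerate}
\end{corollary}

For fixed $t$, \tref{t:main} gives $g(v,t)=O(v^{t-1}\log^3v)$. This is below the
estimate $O(v^t)$ that is attributed to \cite{Kup17} in the journal version of
\cite{Gen23}. Tarui, Itoh and Takei \cite{TIT03} (see \cite{Iur23}) obtained
$g(v,4)=O(v^3\log^6v)$ and $g(v,3)=O(v\log^2v)$. The latter, like the bound for
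strength three in \cite{Yus20}, is better than ours. Exact values of $g(v,t)$
can be found in \cite{GeWa22,Lev91,Njl22,Yus20}.

Unlike the proofs in \cite{Gen23,HaSa24}, ours does not give an explicit array.
Nor does it determine the exponent of $v$ for fixed $t$, where the best lower
bound is $g(v,t)=\Omega(v^{\lfloor t/2\rfloor})$ for $t\ge3$ (see
\cite{Iur23,Yus20}). Heuristically, $t-1$ is the limit for arrays without
special structure, since there are about $v^t$ equations to satisfy and each
permutation supplies only $O(v\log v)$ bits.

Several of our tools are borrowed. Fourier inversion was used to find designs in
\cite{Kup17}, and to balance random vectors by Hoberg and Rothvoss \cite{HoRo19}
and by Franks and Saks \cite{FrSa20}. Rounding by repeated halving appears in
the work of Lov\'asz, Spencer and Vesztergombi \cite{LSV86}.
Section~\ref{s:rich} adapts to functions modulo $1$ the use of the dual Sudakov
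inequality by Bourgain, Lindenstrauss and Milman \cite{BLM89}. It also uses
Occam's razor \cite{BEHW87} and the self-correction of polynomials on cubes
\cite{AKKLR05}. The main difficulty for large $t$ is that a random permutation
covers a given sequence with probability only $1/t!$. Estimates based on this
probability lose powers of $t!$, and Section~\ref{s:rich} is designed to avoid
that loss.

Section~\ref{s:prelim} fixes notation and describes the insertion of a symbol.
In Section~\ref{s:rich} we define rich lists of insertions and give a criterion
for a random list to be rich. In Section~\ref{s:sign} we show that rich lists
can be halved exactly. \tref{t:main} and Corollary~\ref{c:main} are proved in
Section~\ref{s:extend}.

\section{Preliminaries}\label{s:prelim}

Logarithms are natural, $\T=\R/\Z$, and $\|x\|$ is the distance from $x$ to the
nearest integer. We need the Pr\'ekopa--Leindler inequality and the usual
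criterion for integer solvability.

\begin{theorem}[e.g.~\cite{Gar02}]\label{t:PL}
If $f,f_1,f_2$ are non-negative integrable functions on a Euclidean space and
$f(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$, then
$(\int f)^2\ge\int f_1\int f_2$.
\end{theorem}

\begin{theorem}[e.g.~{\cite[Corollary 4.1a]{Sch86}}]\label{t:integer}
An integer vector $z$ is an integer combination of the integer vectors
$u_1,\dots,u_n$ if $\langle\theta,z\rangle\in\Z$ for every real vector $\theta$
such that all $\langle\theta,u_i\rangle$ are integers.
\end{theorem}

By Chernoff's bound, a binomial variable with mean at least $x$ is at most $x/2$
with probability at most $e^{-x/8}$. The relative entropy $\KL(P,P')$ of two
probability measures obeys the chain rule and does not increase when the same
randomised map is applied to both \cite{CoTh06}. It equals $x^2/(2s^2)$ for
normal laws with variance $s^2$ whose means differ by $x$. Applying the
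indicator of an event $\mathcal E$ gives
$\KL(P,P')\ge P(\mathcal E)\log(1/P'(\mathcal E))-\log2$, so
\begin{equation}\label{e:KL}
P(\mathcal E)\ge\tfrac12\quad\Longrightarrow\quad
P'(\mathcal E)\ge\tfrac14e^{-2\KL(P,P')}.
\end{equation}

Fix $v\ge t\ge2$. Let $A$ be a sufficiently large absolute constant, and put
\begin{gather*}
\ell=\lceil At\log v\rceil,\qquad D=t!\binom v{t-1},\qquad
B=10^8t^48^tD\ell^2,\qquad \rho=10^{-4}2^{-t}\ell^{-1/2},\\
\beta=10^{-5},\qquad \lambda_0=10^{25}t^432^t\binom v{t-1}\ell^3 .
\end{gather*}
Until the proof of \tref{t:main}, $\lambda$ is an integer with
$\lambda_0\le\lambda<2\lambda_0$. Let $N=t!\lambda$, and let $k$ be the least
integer with $2^k\ge6Nv^2$. Then
\begin{equation}\label{e:size}
N\ge10^9B/\rho^2\qquad\text{and}\qquad N2^kv^{t+1}\le e^{\ell/4}.
\end{equation}
The second inequality holds for large $A$ because the logarithm of its left side
is $O(t\log v+\log\ell)$, with an absolute implied constant. In particular
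$k\le\ell$. We use \eqref{e:size}, and the fact that $\ell\ge A$ is large, to
absorb lower order terms.

Now fix $m$ with $t\le m<v$. For $\alpha\in\sym_m$ and a \emph{position}
$p\in[m+1]$, let $\alpha^p\in\sym_{m+1}$ be the result of inserting the symbol
$m$ after the first $p$ symbols of $\alpha$. Let $I$ be the set of sequences in
$\sym_{m+1,t}$ that contain $m$, so that $|I|\le D$. For $\sigma\in\sym_{m+1}$,
let $c(\sigma)\in\{0,1\}^I$ record which of these sequences $\sigma$ covers. Put
\begin{equation*}
\Omega=\sym_m\times[m+1]\times[m+1],\qquad
u(\alpha,p,p')=c(\alpha^p)-c(\alpha^{p'}),
\end{equation*}
and let $\mu$ be the uniform probability measure on $\Omega$. An element of
$\Omega$ represents a choice between two insertions. A \emph{list} is a finite
sequence of elements of $\Omega$.

For $\theta\in\R^I$ define $h_\theta:\Omega\to\R$ by
$h_\theta(\omega)=\langle\theta,u(\omega)\rangle$. Let
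\begin{equation*}
V=\{h_\theta:\theta\in\R^I\},\qquad V_\Z=\{h_\theta:\theta\in\Z^I\},\qquad
G=V/V_\Z .
\end{equation*}
The group $V_\Z$ is discrete and spans $V$, so $G$ is a compact torus. Each
element of $G$ defines a function $\Omega\to\T$. Relabelling the symbols of
$[m]$ preserves $\mu$, $V$, $V_\Z$ and the Haar measure on $G$. The next lemma
says that a member of $V$ which is nearly integral is near $V_\Z$.

\begin{lemma}\label{l:round}
For every list $X$ there is a set $T\subseteq\Omega$ with $|T|\le2v^{t+1}|X|$
that has the following property. If $0\le a<2^{-t}$ and $h\in V$ satisfies
$\|h\|\le a$ on $T$, then there is $h'\in V_\Z$ such that $|h-h'|\le2a$ on $X$.
In particular, every integer-valued member of $V$ lies in $V_\Z$.
\end{lemma}

\begin{proof}
Define $H(\alpha^p)=h(\alpha,p,0)$, so that
$h(\alpha,p,p')=H(\alpha^p)-H(\alpha^{p'})$. For $\sigma\in\sym_{m+1}$ and
$S\subseteq[m]$, let $\sigma_S$ consist of the symbols of $S\cup\{m\}$ in the
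order given by $\sigma$, followed by the other symbols in increasing order. The
function $H$ is a sum of terms, each depending only on the order of $m$ and
$t-1$ other symbols. Hence $S\mapsto H(\sigma_S)$ is a polynomial of degree less
than $t$ in the indicator vector of $S$. Every such polynomial $F$ satisfies
\begin{equation}\label{e:diff}
\sum_{R'\subseteq R}(-1)^{|R'|}F([i]\cup R')=0\qquad
\text{for } 0\le i\le m,\ R\subseteq[m]\setminus[i],\ |R|=t .
\end{equation}

Call $\sigma$ \emph{relevant} if it is $\alpha^p$ or $\alpha^{p'}$ for some
$(\alpha,p,p')$ in $X$. Let $T$ consist of the points of $\Omega$ that define
the values $H(\sigma_{[i]\cup R})$, where $\sigma$ is relevant, $0\le i\le m$
and $R\subseteq[m]$ has size at most $t$. There are at most $2|X|v^{t+1}$ of
them. Let $M(\sigma)$ be an integer nearest to $H(\sigma)$, and put
\begin{equation*}
\gamma(\sigma,R)=\sum_{R'\subseteq R}(-1)^{|R\setminus R'|}M(\sigma_{R'}),\qquad
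M^*(\sigma)=\sum_{R\subseteq[m],\ |R|<t}\gamma(\sigma,R).
\end{equation*}
For each $R$, the integer $\gamma(\sigma,R)$ depends only on the order of
$R\cup\{m\}$ in $\sigma$. Therefore
$M^*(\sigma)=\langle\theta,c(\sigma)\rangle$ for some $\theta\in\Z^I$.

Fix a relevant $\sigma$. The function $S\mapsto M(\sigma_S)$ satisfies
\eqref{e:diff}, since each of the sums is an integer of absolute value at most
$2^ta<1$. Hence so does
\begin{equation*}
F(S)=M(\sigma_S)-\sum_{R\subseteq S,\ |R|<t}\gamma(\sigma,R).
\end{equation*}
We claim that $F([i]\cup R)=0$ whenever $R\subseteq[m]\setminus[i]$ and $|R|<t$.
For $i=0$ this is M\"obius inversion. If the claim holds for $i$, then
\eqref{e:diff} extends it to $|R|=t$, and this includes the claim for $i+1$.
Taking $i=m$ gives $M(\sigma)=M^*(\sigma)$. Thus $|H(\sigma)-M^*(\sigma)|\le a$
for all relevant $\sigma$, and we may take $h'=h_\theta$. For the last
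statement, take $a=0$ and let $X$ list all of $\Omega$.
\end{proof}

\section{Rich lists}\label{s:rich}

For $h\in V$ and a list $X=(\omega_1,\dots,\omega_n)$, put
\begin{equation*}
E(h)=\frac1{|\Omega|}\sum_{\omega\in\Omega}\|h(\omega)\|^2,\qquad
Q(h)=\frac{B\,E(h)}{\rho^2},\qquad
E_X(h)=\sum_{i=1}^n\|h(\omega_i)\|^2 .
\end{equation*}
We call $X$ \emph{rich} if $E_X(h)\ge8Q(h)$ for every $h\in V$ with
$Q(h)\ge\ell/4$. Adding entries to a rich list leaves it rich. In this section
we give a criterion for a random list to be rich. The idea is to produce a
single random function that approximates each $h\in V$ with a probability
controlled by $E(h)$. We first show how to pass from most points of $\Omega$ to
any given point.

\begin{lemma}\label{l:correct}
Let $f$ be a random element of $G$ whose law is invariant under relabelling. If
$\E\,\mu(\|f\|>b)\le\zeta$, then
$\Pr(\|f(\omega)\|>2^tb)\le36t^22^t\zeta$ for every $\omega\in\Omega$.
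\end{lemma}

\begin{proof}
By invariance, $q(p,p')=\Pr(\|f(\alpha,p,p')\|>b)$ does not depend on $\alpha$,
and $\sum_{p,p'}q(p,p')\le(m+1)^2\zeta$. Let $\omega=(\alpha,p,p')$. Exchanging
$p$ and $p'$ negates $f(\omega)$, so we may assume that $p\le p'$. Such a triple
is the same thing as a word $\alpha$ cut into three possibly empty segments.

Let $r=\lfloor m/(6t)\rfloor$, and choose $t$ disjoint groups of $2r$ symbols in
a longest segment. Choose $x_i,y_i\in[r+1]$ for $i\in[t]$, uniformly and
independently of each other and of $f$. In group $i$, assign $x_i$ symbols to
the first of the other two segments and $y_i$ further symbols to the second. For
$J\subseteq[t]$, form $\omega_J$ by removing the assigned symbols of the groups
in $J$ and appending them to their assigned segments, in the order in which they
occur in $\alpha$. Thus $\omega_\varnothing=\omega$.

For $s\in I$, coordinate $s$ of $u(\omega_J)$ is determined by the order of the
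$t-1$ symbols of $s$ other than $m$ and by the segments containing them. Some
group contains none of these symbols, and the coordinate does not depend on
whether that group is in $J$. Hence $\sum_J(-1)^{|J|}u(\omega_J)=0$, and so
\begin{equation*}
\|f(\omega)\|\le\sum_{J\ne\varnothing}\|f(\omega_J)\|.
\end{equation*}
If $J\ne\varnothing$, then the pair of positions in $\omega_J$ determines
$\sum_{i\in J}x_i$ and $\sum_{i\in J}y_i$. It therefore takes each value with
probability at most $(r+1)^{-2}\le36t^2/(m+1)^2$. Thus
$\Pr(\|f(\omega_J)\|>b)\le36t^2\zeta$, and a union bound over $J$ finishes the
proof.
\end{proof}

\begin{lemma}\label{l:approx}
Let $e^{-\ell}\le a\le1$. There are probability measures $P_h$, for $h\in V$, on
the set of functions $\varphi:\Omega\to\T$ such that
\begin{enumerate}
\item[\textup{(i)}] $P_h(\|\varphi(\omega)-h(\omega)\|>a)\le e^{-\ell}$ for
every $\omega\in\Omega$;
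\item[\textup{(ii)}] if $P_h(\mathcal E)\ge\frac12$, then
$P_0(\mathcal E)\ge\frac14\exp(-2BE(h)/a^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We estimate $h$ from noisy samples. Put
\begin{equation*}
\eta=\frac1{10^4t^22^t},\qquad b=\frac a{12\cdot2^t},\qquad n=\frac{6D\ell}\eta .
\end{equation*}
Independently choose $\omega_1,\dots,\omega_n$ with law $\mu$, and normal
variables $\xi_1,\dots,\xi_n$ with mean $0$ and standard deviation $b/(4t)$. Let
$y_i=h(\omega_i)+\xi_i\in\T$. Say that $f\in G$ \emph{fits} if
$\|f(\omega_i)-y_i\|<b$ for all but at most $\eta n$ indices $i$. The elements
that fit form an open set. Draw $\hat h$ from Haar measure conditioned on this
set, or from Haar measure itself if the set is empty. By translation invariance,
the law of the error $\hat h-h\in G$ does not depend on $h$. Taking $h=0$ shows
that this law is invariant under relabelling.

To bound the error, suppose that $h=0$. We have
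$\Pr(|\xi_i|\ge b)\le2e^{-8t^2}\le\eta^2$. By Markov's inequality, with
probability at least $1-\eta$ there are at most $\eta n$ indices with
$|\xi_i|\ge b$. In that case $0$ fits, so $\hat h$ fits, and
$\|\hat h(\omega_i)\|<2b$ for all but at most $2\eta n$ indices.

Rounding the coordinates of $\theta$ to multiples of $1/\lceil D/b\rceil$ gives
a set $\mathcal N\subseteq G$, of size at most $e^{2\ell D}$, such that each
element of $G$ is within $b$ of some member of $\mathcal N$ at all points of
$\Omega$. By Chernoff's bound, with probability at least
$1-e^{2\ell D-\eta n/2}\ge1-\eta$, every $f\in\mathcal N$ with
$\mu(\|f\|>3b)\ge4\eta$ has $\|f(\omega_i)\|>3b$ for more than $2\eta n$
indices. When both events occur, the member $f$ of $\mathcal N$ that
approximates $\hat h$ has $\mu(\|f\|>3b)<4\eta$, and so
$\mu(\|\hat h\|>4b)<4\eta$. Hence $\E\,\mu(\|\hat h\|>4b)\le6\eta$. By
\lref{l:correct}, for every $h$ and $\omega$,
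\begin{equation*}
\Pr\bigl(\|\hat h(\omega)-h(\omega)\|>a/3\bigr)\le216\cdot10^{-4}<\tfrac1{40}.
\end{equation*}

Now make $\ell$ independent estimates of $h$ in this way. Let $\varphi(\omega)$
be the first of their values at $\omega$ that is within $2a/3$ of more than half
of these values, or $0$ if there is none. Let $P_h$ be the law of $\varphi$. If
more than half of the values are within $a/3$ of $h(\omega)$, then
$\varphi(\omega)$ is within $a$ of $h(\omega)$. This fails with probability at
most $2^\ell40^{-\ell/2}\le e^{-\ell}$, which proves (i).

The function $\varphi$ is obtained from $\ell n$ independent pairs
$(\omega_i,y_i)$ by a randomised rule that does not involve $h$. Given
$\omega_i$, the value $y_i$ is the reduction modulo $1$ of a normal variable
whose mean has absolute value $\|h(\omega_i)\|$. Therefore
\begin{equation*}
\KL(P_h,P_0)\le\frac{\ell n\,E(h)}{2(b/4t)^2}\le\frac{B\,E(h)}{a^2},
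\end{equation*}
and (ii) follows from \eqref{e:KL}.
\end{proof}

\begin{lemma}\label{l:gap}
If $h\in V$ and $\|h(\omega)\|>2\rho$ for some $\omega\in\Omega$, then
$Q(h)\ge\ell/4$.
\end{lemma}

\begin{proof}
Apply \lref{l:approx} with $a=\rho$ to the event $\mathcal E$ that
$\|\varphi(\omega)-h(\omega)\|\le\rho$. By (i), $P_h(\mathcal E)\ge\frac12$ and
$P_0(\mathcal E)\le e^{-\ell}$. By (ii), $2Q(h)\ge\ell-\log4\ge\ell/2$.
\end{proof}

We can now state our criterion. It does not require the entries of the list to
be independent.

\begin{lemma}\label{l:rich}
Let $X=(\omega_1,\dots,\omega_N)$ be a random list, defined on an event
$\mathcal R$. Suppose that for every $U\subseteq\Omega$,
\begin{equation}\label{e:spread}
\E\Bigl[\one_{\mathcal R}\prod_{j=1}^N\bigl(1-\beta\one_U(\omega_j)\bigr)\Bigr]
\le6e^{-\beta N\mu(U)/4}.
\end{equation}
Then the probability that $\mathcal R$ occurs and $X$ is not rich is at most
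$12\ell e^{-\ell}$.
\end{lemma}

\begin{proof}
Let $a$ range over the powers of $2$ in $[e^{-\ell},\frac12]$, of which there
are at most $2\ell$. For each $a$, take the measures from \lref{l:approx}, write
$U_\varphi=\{\omega:\|\varphi(\omega)\|>2a\}$, and put
\begin{equation*}
\Phi_a(X)=\int e^{\beta N\mu(U_\varphi)/4}
\prod_{j=1}^N\bigl(1-\beta\one_{U_\varphi}(\omega_j)\bigr)\,dP_0(\varphi).
\end{equation*}
By \eqref{e:spread}, $\E[\one_{\mathcal R}\Phi_a(X)]\le6$. By Markov's
inequality, it suffices to show that a list $X$ with $\Phi_a(X)\le e^\ell$ for
all $a$ is rich.

Fix such a list and $h\in V$. Let $n_a$ be the number of $j$ with
$\|h(\omega_j)\|>a$, and let $\mu_a=\mu(\|h\|>3a)$. Consider the event that
$\varphi$ is within $a$ of $h$ at every $\omega_j$ and on at least half of the
set $\{\|h\|>3a\}$. Its $P_h$-probability is at least
$1-(N+2)e^{-\ell}\ge\frac12$. On this event $\mu(U_\varphi)\ge\mu_a/2$, and at
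most $n_a$ entries of $X$ lie in $U_\varphi$. As $1-\beta\ge e^{-1}$,
\lref{l:approx}(ii) gives
\begin{equation*}
e^\ell\ge\Phi_a(X)\ge
\tfrac14\exp\bigl(-2BE(h)/a^2+\beta N\mu_a/8-n_a\bigr).
\end{equation*}
Hence $a^2n_a\ge\beta Na^2\mu_a/8-2BE(h)-2\ell a^2$. For $0\le x\le\frac12$ we
have $\sum_{a<x}a^2\le2x^2$ and $\sum_{3a<x}a^2\ge x^2/36-e^{-2\ell}$, while
$\sum_aa^2\le\frac13$. Summing over $a$ and using \eqref{e:size}, we obtain
\begin{equation*}
2E_X(h)\ge\frac{\beta N}{288}E(h)-4\ell BE(h)-\ell\ge34Q(h)-Q(h)-\ell .
\end{equation*}
If $Q(h)\ge\ell/4$, it follows that $E_X(h)\ge8Q(h)$.
\end{proof}

\section{Balanced signings}\label{s:sign}

A \emph{balanced signing} of a list $(\omega_1,\dots,\omega_n)$ is a vector
$\eps\in\{\pm1\}^n$ such that $\sum_i\eps_iu(\omega_i)=0$. In this section we
show that rich lists have balanced signings, subject to a parity condition, and
we bound averages over these signings.

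\begin{lemma}\label{l:span}
Let $X$ be rich and let $h\in V$. If $h$ is integer-valued on $X$, then
$h\in V_\Z$. If $h$ vanishes on $X$, then $h=0$.
\end{lemma}

\begin{proof}
If $E_X(xh)=0$, then $Q(xh)<\ell/4$, so $\|xh\|\le2\rho$ everywhere by
\lref{l:gap}. In the first case this holds for all integers $x$. Every
non-integer has an integer multiple at distance at least $\frac14$ from $\Z$, so
$h$ is integer-valued and \lref{l:round} applies. In the second case it holds
for all real $x$, which forces $h=0$.
\end{proof}

We use a positive majorant of $|\cos\pi x|$ that agrees with it near the
integers. Let $\tau=3\rho$. Let $\psi$ be the even, continuously differentiable
function on $[-\frac12,\frac12]$ with $\psi(x)=-\log\cos\pi x$ for $|x|\le\tau$
and $\psi''(x)=8$ for $|x|>\tau$. Put $w(x)=e^{-\psi(\|x\|)}$ and
$d(x)=\max(\|x\|-\tau,0)$. Since $\psi(\frac12)<\log3$ and the second derivative
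of $-\log\cos\pi x$ is at least $\pi^2>9.8$, for all real $x$ we have
\begin{equation}\label{e:w}
w(x)\ge\tfrac13,\qquad \cos^2\pi x\le w(x)^2e^{-1.8d(x)^2},\qquad
\sin^2\pi x\le20\bigl(\tau^2+d(x)^2\bigr).
\end{equation}
Also, $\psi(x)-4x^2$ is even and convex, so for $x,y\in[-\frac12,\frac12]$,
\begin{equation}\label{e:convex}
\frac{\psi(x)+\psi(y)}2\ge\psi\Bigl(\frac{x-y}2\Bigr)+4\Bigl(\frac{x+y}2\Bigr)^2.
\end{equation}
For $F:\{\pm1\}^n\to\R$, define
\begin{equation*}
\Gamma(F)=\sup_{x\in\R^n}
\frac{\bigl|\E\,F(\eps)e^{\pi\im\langle\eps,x\rangle}\bigr|}{w(x_1)\cdots w(x_n)},
\end{equation*}
where $\eps$ is uniform on $\{\pm1\}^n$. Then $\Gamma$ is convex, and it is
multiplicative on products of functions of disjoint sets of signs. By
\eqref{e:w}, it is not increased by adding signs on which $F$ does not depend.

\begin{lemma}\label{l:halve}
Let $X=(\omega_1,\dots,\omega_n)$ be a rich list with $n\le N2^k$ and
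$\sum_iu(\omega_i)\in2\Z^I$. Then $X$ has a balanced signing. Moreover, the
average of any $F:\{\pm1\}^n\to\R$ over the balanced signings is at most
$(1+3e^{-\ell})\Gamma(F)$.
\end{lemma}

\begin{proof}
Normalise Lebesgue measure on $V$ so that $G$ has volume $1$. Put
\begin{equation*}
W(h)=\prod_{i=1}^nw(h(\omega_i)),\qquad
V_0=\{h\in V:|h(\omega_i)|\le\tau\text{ for all }i\},\qquad Z=\int_{V_0}W>0 .
\end{equation*}
By \lref{l:span}, $V_0$ maps injectively into $G$. We will show that
\begin{equation}\label{e:tail}
\int_{G\setminus V_0}W\le e^{-\ell}Z .
\end{equation}
This implies the lemma. Indeed, by the parity condition,
$h\mapsto\exp(\pi\im\sum_i\eps_ih(\omega_i))$ is a character of $G$, and it is
trivial exactly when $\eps$ is balanced. Hence
\begin{equation*}
\E\bigl[F(\eps)\one_{\eps\text{ balanced}}\bigr]
=\int_G\E\bigl[F(\eps)e^{\pi\im\sum_i\eps_ih(\omega_i)}\bigr]\,dh
\le(1+e^{-\ell})Z\,\Gamma(F).
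\end{equation*}
When $F=1$ the integrand is $\prod_i\cos\pi h(\omega_i)$, which equals $W$ on
$V_0$ and is at least $-W$ elsewhere. So a uniform signing is balanced with
probability at least $(1-e^{-\ell})Z>0$, and both statements follow.

To prove \eqref{e:tail}, consider the \emph{cells}
\begin{equation*}
K_z=\{h\in V:|h(\omega_i)-z_i|\le\tfrac12\text{ for all }i\},\qquad z\in\Z^n .
\end{equation*}
They cover $V$ and overlap in sets of measure zero. By \lref{l:span}, they are
compact and $V_\Z$ acts freely on their indices by translation. Let $K$ be a
non-empty compact convex subset of a cell. If $h,h'\in K$, then
$(h-h')/2\in K_0$ and $(h+h')/2\in K$, and \eqref{e:convex} gives
\begin{equation*}
\sqrt{W(h)W(h')}\le
W\Bigl(\frac{h-h'}2\Bigr)\exp\Bigl(-4E_X\Bigl(\frac{h+h'}2\Bigr)\Bigr).
\end{equation*}
Let $h_K$ minimise $E_X$ on $K$. As $W$ is even, \tref{t:PL} applied to
$W\one_K$ and $W\one_{-K}$ yields
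\begin{equation}\label{e:cell}
\int_KW\le e^{-4E_X(h_K)}\int_{K_0}W .
\end{equation}

Let $\mathcal K$ contain one cell from each orbit of cells of positive measure,
except the orbit of $K_0$. Let $K\in\mathcal K$. If $\|h_K\|\le2\rho$
everywhere, then \lref{l:round} gives $h'\in V_\Z$ within $4\rho$ of $h_K$ on
$X$, and so $K=K_0+h'$, a contradiction. Thus $Q(h_K)\ge\ell/4$ by \lref{l:gap}.
Take the set $T$ from \lref{l:round} and the measures from \lref{l:approx} with
$a=\rho$. Let $\mathcal E_K$ be the event that $\|\varphi-h_K\|\le\rho$ on $T$.
Since $|T|e^{-\ell}\le\frac12$, we have
$P_0(\mathcal E_K)\ge\frac14e^{-2Q(h_K)}$. As $X$ is rich,
\begin{equation}\label{e:weight}
e^{-E_X(h_K)}\le e^{-8Q(h_K)}\le4e^{-3\ell/2}P_0(\mathcal E_K).
\end{equation}

We claim that for every function $\varphi$,
\begin{equation}\label{e:overlap}
\sum_{K\in\mathcal K:\ \varphi\in\mathcal E_K}e^{-3E_X(h_K)}\le1 .
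\end{equation}
Suppose that the sum is not empty. Let $h_*$ be one of the functions $h_K$ that
occur in it, and let $r$ be the number of $i$ with
$\|h_*(\omega_i)\|\ge\frac12-4\rho$. Each $K$ in the sum has
$\|h_K-h_*\|\le2\rho$ on $T$. By \lref{l:round}, some translate of $h_K$ by
$V_\Z$ is within $4\rho$ of $h_*$ on $X$. Hence the orbit of $K$ contains a cell
$K_z$ with $|z_i-h_*(\omega_i)|\le\frac12+4\rho$ for all $i$. There are at most
$2^r$ such vectors $z$, so the sum has at most $2^r$ terms. Each term has
$3E_X(h_K)\ge3r(\frac12-8\rho)^2\ge r\log2$, which proves \eqref{e:overlap}.

Integrating \eqref{e:overlap} with respect to $P_0$, and using \eqref{e:cell}
and \eqref{e:weight}, we find that
\begin{equation*}
\sum_{K\in\mathcal K}\int_KW\le4e^{-3\ell/2}\int_{K_0}W .
\end{equation*}
Finally, $K_0\setminus V_0$ is covered by the $2n$ compact convex sets
$\{h\in K_0:\pm h(\omega_i)\ge\tau\}$. On each of them $E_X\ge2\ell$, by
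\lref{l:gap} and richness. So \eqref{e:cell} gives
$\int_{K_0\setminus V_0}W\le2ne^{-8\ell}\int_{K_0}W$, and in particular
$\int_{K_0}W\le2Z$. The left side of \eqref{e:tail} is therefore at most
$(8e^{-3\ell/2}+4ne^{-8\ell})Z\le e^{-\ell}Z$.
\end{proof}

We need to estimate $\Gamma$ only for functions of one or two signs. Put
$\delta=10^5\tau^2$, and note that $k\delta\le10^{-3}$.

\begin{lemma}\label{l:gamma}
\begin{enumerate}
\item[\textup{(i)}] If $f:\{\pm1\}\to[-\frac1{20},\frac1{20}]$, then
$\Gamma(1+f)\le\E(1+f+\delta f^2)$.
\item[\textup{(ii)}] If $f:\{\pm1\}^2\to[0,\beta]$, then
$\Gamma(1-f)\le1-(1-\delta)\E f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar f=\E f$. We use \eqref{e:w} and the inequality $e^{-1.8y}\le1-y$ for
$0\le y\le\frac12$.

For (i), write $f(\eps)=\bar f+\eps\Delta$, so that
$\Delta^2\le\E f^2\le\frac1{400}$. With $d=d(x)$,
\begin{align*}
\bigl|\E(1+f)e^{\pi\im\eps x}\bigr|^2
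&=(1+\bar f)^2\cos^2\pi x+\Delta^2\sin^2\pi x\\
&\le w(x)^2\bigl((1+\bar f)^2(1-d^2)+180\Delta^2(\tau^2+d^2)\bigr)\\
&\le w(x)^2\bigl((1+\bar f)^2+180\tau^2\Delta^2\bigr)
\le w(x)^2(1+\bar f+\delta\Delta^2)^2 .
\end{align*}

For (ii), let $x\in\R^2$ and put $s=1-\cos^2\pi x_1\cos^2\pi x_2$,
$y=d(x_1)^2+d(x_2)^2$ and $w_*=w(x_1)w(x_2)$. Let $F=1-f$, so that
$F\ge1-4\bar f$. If $\eps'$ is an independent copy of $\eps$, then
$1-\cos\pi\langle\eps-\eps',x\rangle$ is non-negative and has mean $s$. Hence
\begin{align*}
\bigl|\E Fe^{\pi\im\langle\eps,x\rangle}\bigr|^2
&=(1-\bar f)^2-\E\bigl[F(\eps)F(\eps')(1-\cos\pi\langle\eps-\eps',x\rangle)\bigr]\\
&\le(1-\bar f)^2-(1-8\bar f)s\le(1-\bar f)^2(1-s+8\bar fs).
\end{align*}
Now $1-s\le w_*^2(1-y)$ and $s\le20(2\tau^2+y)\le1620w_*^2(2\tau^2+y)$. Since
$8\cdot1620\beta<1$, it follows that
$1-s+8\bar fs\le w_*^2(1+\delta\bar f)$. Thus
$\Gamma(F)\le(1-\bar f)(1+\delta\bar f)\le1-(1-\delta)\bar f$.
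\end{proof}

\section{Extending perfect sequence covering arrays}\label{s:extend}

In this section we prove \tref{t:main}. Suppose that
$\alpha_1,\dots,\alpha_N$ form a PSCA$(m,t,\lambda)$. A \emph{table of width
$n$} is an $N\times n$ array $(p_{ji})$ of positions such that
\begin{equation*}
\sum_{j=1}^N\sum_{i=1}^nc(\alpha_j^{p_{ji}})=n\lambda\one,
\end{equation*}
where $\one$ is the all-ones vector. Row $j$ holds the candidate positions for
the symbol $m$ in $\alpha_j$. Insertion does not affect the sequences that avoid
$m$, so a table of width $1$ gives a PSCA$(m+1,t,\lambda)$.

Given a table of even width $n$, split each row into ordered pairs. A pair
$(p,p')$ in row $j$ gives the element $(\alpha_j,p,p')$ of $\Omega$. The sum of
$u$ over the resulting list is congruent to $n\lambda\one$ modulo $2$, so it
lies in $2\Z^I$. Given a balanced signing, keep $p$ from each pair with sign
$+1$ and $p'$ from each pair with sign $-1$. This produces a table of width
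$n/2$, and we call the operation \emph{halving}. We first find a table from
which to start.

\begin{lemma}\label{l:table}
Suppose that some list of the form $(\alpha_j,p_j,p'_j)_{1\le j\le N}$ is rich.
Then there is a table of width $2^k$ in which the frequency of each position in
each row is within $3$ of $2^k/(m+1)$.
\end{lemma}

\begin{proof}
Let $s\in I$, and let $s'$ be $s$ with $m$ deleted. Exactly $t\lambda$ of the
$\alpha_j$ cover $s'$. For each of these, the number of $p$ such that
$\alpha_j^p$ covers $s$ is one more than the number of symbols $x\in[m]$ outside
$s'$ such that $\alpha_j$ covers $s$ with $m$ replaced by $x$. The total is
$t\lambda+(m-t+1)\lambda$, so
\begin{equation}\label{e:uniform}
\sum_{j,p}c(\alpha_j^p)=(m+1)\lambda\one .
\end{equation}
Hence the integer vector $z=\lambda\one-\sum_jc(\alpha_j^0)$ equals
$\frac1{m+1}\sum_{j,p}u(\alpha_j,p,0)$. If $h_\theta$ is integer-valued on the
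rich list, then $h_\theta=h_{\theta'}$ for some $\theta'\in\Z^I$ by
\lref{l:span}, and so $\langle\theta,z\rangle=\langle\theta',z\rangle\in\Z$. By
\tref{t:integer}, $z$ is an integer combination of the vectors
$u(\alpha_j,p_j,p'_j)$. Thus there are integers $y_{jp}$, possibly negative,
with $\sum_py_{jp}=1$ for each $j$ and
$\sum_{j,p}y_{jp}c(\alpha_j^p)=\lambda\one$.

We show by downward induction that, for each $i\ge k$, there is a table of width
$2^i$ whose frequencies are within $2^{i-k}+2$ of $2^i/(m+1)$. Every number in
this range is at least $2$. For all sufficiently large $i$, write $2^i=q(m+1)+r$
with $0\le r\le m$, and give $p$ frequency $q+ry_{jp}$ in row $j$. The
deviations are bounded independently of $i$, and \eqref{e:uniform} shows that we
have a table.

Now take such a table for some $i>k$. In row $j$, first form the pair
$(p_j,p'_j)$, then form pairs of equal positions for as long as possible, and
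then pair the leftover entries arbitrarily. Pairs of equal positions have $u=0$
and can be given any signs. The first pairs and the leftover pairs form a rich
list of length at most $Nv$, which has a balanced signing by \lref{l:halve}. In
each row, a position lies in at most two unequal pairs, so after halving its
frequency is within $1$ of half its former value. This completes the induction,
and the case $i=k$ is the lemma.
\end{proof}

Consider the following random process. Start with $\lambda$ copies of $\sym_t$,
which form a PSCA$(t,t,\lambda)$. For $m=t,\dots,v-1$, \emph{stage $m$} takes
the current array $\alpha_1,\dots,\alpha_N$ and does the following. To
\emph{test} a list means to halt the whole process if the list is not rich.
\begin{enumerate}
\item Choose positions $p_j,p'_j$ uniformly and independently, and test the list
$(\alpha_j,p_j,p'_j)_{1\le j\le N}$.
\item Take a table from \lref{l:table}, and shuffle each of its rows uniformly
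and independently. We call this round $0$.
\item In each of the rounds $1,\dots,k$, split every row into consecutive pairs
and test the list given by the first pair of each row. Then halve the table,
using a uniformly random balanced signing of the list of all pairs.
\item Insert $m$ into each $\alpha_j$ at the one position left in row $j$.
\end{enumerate}
\lref{l:halve} guarantees the signings in step 3. If the process does not halt,
then it produces a PSCA$(v,t,\lambda)$. The next two lemmas verify
\eqref{e:spread} for every test. Let $\mathcal R_m$ be the event that the
process produces an array on $m$ symbols.

\begin{lemma}\label{l:rows}
Let $t\le m\le v$ and $F:\sym_m\to[1-\beta,1]$. The array
$\alpha_1,\dots,\alpha_N$ on $m$ symbols satisfies
\begin{equation*}
\E\Bigl[\one_{\mathcal R_m}\prod_{j=1}^NF(\alpha_j)\Bigr]\le
e^{(m-t)/v}\Bigl(\frac1{m!}\sum_{\alpha\in\sym_m}F(\alpha)^2\Bigr)^{N/2}.
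\end{equation*}
\end{lemma}

\begin{proof}
For $m=t$ this is the inequality of arithmetic and geometric means. Suppose that
it holds for some $m<v$, and let $F:\sym_{m+1}\to[1-\beta,1]$. Define
$\tilde F:\sym_m\to[1-\beta,1]$ by
$\tilde F(\alpha)^2=\frac1{m+1}\sum_pF(\alpha^p)^2$. The functions $F$ and
$\tilde F$ have the same mean square. Condition on the history up to the start
of stage $m$, and put
\begin{equation*}
f_j(p)=\frac{F(\alpha_j^p)}{\tilde F(\alpha_j)}-1,\qquad
f_{j,r}=f_j+2(k-r)\delta f_j^2\quad(0\le r\le k).
\end{equation*}
Let $L_r$ be the product over $j$ of the average of $1+f_{j,r}$ over the entries
of row $j$ after round $r$, with $L_r=0$ if this round is not completed. The
product of $F$ over the new array, taken to be $0$ if the process halts, is
$L_k\prod_j\tilde F(\alpha_j)$. So it suffices to prove that $\E L_k\le e^{1/v}$.

We have $|f_j|\le2\beta$, so $f_{j,r}^2\le2f_j^2$ and
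$f_{j,r}+\delta f_{j,r}^2\le f_{j,r-1}$ for $r\ge1$. As a function of the signs
in round $r$, each factor of $L_r$ is an average of functions of one sign, and
different factors involve different signs. By \lref{l:gamma}(i),
$\Gamma(L_r)\le L_{r-1}$. Hence $\E L_r\le(1+3e^{-\ell})\E L_{r-1}$ by
\lref{l:halve}.

Finally, $1+f_{j,0}\le\frac12(1+(1+f_j)^2)$, and the right side has average $1$
over $[m+1]$. By \lref{l:table}, $L_0\le(1+3v2^{-k})^N\le e^{1/(2v)}$. Since
also $(1+3e^{-\ell})^k\le e^{1/(2v)}$, the result follows.
\end{proof}

\begin{lemma}\label{l:tests}
For each test in the process, the tested list satisfies \eqref{e:spread}, where
$\mathcal R$ is the event that the test is reached.
\end{lemma}

\begin{proof}
Let the test belong to stage $m$, and let $U\subseteq\Omega$. For
$\alpha\in\sym_m$, let $y(\alpha)$ be the proportion of pairs $(p,p')$ with
$(\alpha,p,p')\in U$, and put $F=1-\beta y/2$. The mean of $F^2$ is at most
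$1-\beta\mu(U)/2$. By \lref{l:rows}, and since $2e<6$, it suffices to prove
that, conditional on the history up to the start of stage $m$,
\begin{equation}\label{e:cond}
\E\Bigl[\one_{\mathcal R}\prod_j\bigl(1-\beta\one_U(\omega_j)\bigr)\Bigr]
\le2\prod_jF(\alpha_j).
\end{equation}
For the test in step 1, the left side is $\prod_j(1-\beta y(\alpha_j))$, so
\eqref{e:cond} holds.

Now consider the test in round $r$. For $0\le i<r$, look at row $j$ after round
$i$. Let $Y_{j,i}$ be the proportion of pairs $(p,p')$ with
$(\alpha_j,p,p')\in U$, where $p$ runs over the first $2^{r-1-i}$ entries of the
row and $p'$ runs over the next $2^{r-1-i}$ entries. Put
\begin{equation*}
\beta_i=(1-\delta)^{r-1-i}\beta,\qquad L_i=\prod_j(1-\beta_iY_{j,i}),
\end{equation*}
with $L_i=0$ if round $i$ is not completed. The left side of \eqref{e:cond} is
$\E L_{r-1}$.

Let $1\le i<r$. As a function of the signs in round $i$, the quantity
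$\beta_iY_{j,i}$ is an average of functions of two distinct signs, with values
in $[0,\beta]$. Its mean under uniform signs is $\beta_iY_{j,i-1}$. By
\lref{l:gamma}(ii), $\Gamma(L_i)\le L_{i-1}$. Therefore \lref{l:halve} gives
$\E L_{r-1}\le(1+3e^{-\ell})^k\E L_0\le2\E L_0$.

After the shuffle, two given places in a row hold a given ordered pair of
positions with probability at least
\begin{equation*}
4^{-k}\Bigl(\frac{2^k}{m+1}-4\Bigr)^2\ge\frac{0.9}{(m+1)^2}.
\end{equation*}
So, given the unshuffled table, the $Y_{j,0}$ are independent and
$\E Y_{j,0}\ge0.9y(\alpha_j)$. As $\beta_0\ge0.9\beta$, we obtain
$\E L_0\le\prod_jF(\alpha_j)$, which proves \eqref{e:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The process makes at most $v(k+1)$ tests. By Lemmas~\ref{l:rich}
and~\ref{l:tests}, the probability that it halts is at most
$12v(k+1)\ell e^{-\ell}<1$. Hence a PSCA$(v,t,\lambda)$ exists whenever
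$\lambda_0\le\lambda<2\lambda_0$. Every larger integer is a sum of integers in
this range, and multiplicities add when we take unions of arrays. So a
PSCA$(v,t,\lambda)$ exists for all $\lambda\ge\lambda_0$. Finally,
\begin{equation*}
\lambda_0=O\Bigl(t^732^t\binom v{t-1}(\log v)^3\Bigr)
=O\Bigl(33^t\binom v{t-1}(\log v)^3\Bigr),
\end{equation*}
with absolute implied constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The first bound in (i) follows from \tref{t:main}, since
$\binom v{t-1}\le tv^{t-1}(e/t)^t$ and $(\log v)^3=O(v)$. The second follows
because $33^{t-1}\binom v{t-1}\le34^v$. If $t=v^{1-o(1)}$, then (i) gives
$0\le\log g(v,t)\le t\log(C'v/t)=o(\log t!)$. The least number of permutations
is $t!\,g(v,t)$, so (ii) follows.
\end{proof}

\end{document}
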